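\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\crit}{2^\star}
\newcommand{\crits}{2^\star(s)}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\gen}{gen}

\title[A short proof of Compactness and Multiplicity]{A Short Proof of Compactness and Multiplicity for the Hardy--Schr\"odinger Operator on the Poincar\'e Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\Omega$ be a smooth, relatively compact domain of the Poincar\'e ball $\Bn$ with $0\in\Omega$, and let $0<s<2$. We give a short proof that the critical Dirichlet problem
$$-\Delta_{\Bn}u-\gamma V_2u-\lambda u=V_{\crits}|u|^{\crits-2}u\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,$$
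has solutions of arbitrarily high energy whenever $\gamma<\frac{(n-2)^2}{4}-4$ and $\lambda>0$. Ghoussoub, Mazumdar and Robert proved this by blow-up analysis when, in addition, $\gamma\geq0$, the linear operator is coercive and $\lambda\geq\frac{n-2}{n-4}\big(\frac{n(n-4)}{4}-\gamma\big)$. We replace the blow-up analysis by one differential inequality for the $L^2$-norm of a solution on spheres. Their Euclidean multiplicity and compactness theorems for possibly sign-changing solutions follow from the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Bn$, $n\geq3$, be the unit ball of $\R^n$ with the hyperbolic metric $g_{\Bn}=\frac{4}{(1-r^2)^2}g_{\rm Eucl}$, where $r=|x|$. Following Sandeep--Tintarev \cite{st}, put
\begin{equation}\label{weights}
f(r):=\frac{(1-r^2)^{n-2}}{r^{n-1}},\quad G(r):=\int_r^1f,\quad V_q(r):=\frac{f(r)^2(1-r^2)^2}{4(n-2)^2G(r)^{\frac{q+2}{2}}}.
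\end{equation}
Thus $G$ is a multiple of the Green's function with pole at $0$. For $0<s<2$ we write $\crits:=\frac{2(n-s)}{n-2}$, which lies strictly between $2$ and $\crit:=\frac{2n}{n-2}$. Near the origin, $V_2$ and $V_{\crits}$ are comparable to $r^{-2}$ and $r^{-s}$ respectively.

Given a smooth domain $\Omega\Subset\Bn$ that contains $0$, we look for weak solutions $u\in H^1_0(\Omega)$ of
\begin{equation}\label{hyp}
\left\{\begin{array}{rll}
-\Delta_{\Bn}u-\gamma V_2u-\lambda u&=V_{\crits}|u|^{\crits-2}u&\hbox{in }\Omega,\\
u&=0&\hbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
The nonzero ones are critical points of
$$\mathcal J(u):=\frac{\int_\Omega\left(|\nabla_{\Bn}u|^2-\gamma V_2u^2-\lambda u^2\right)dv}{\left(\int_\Omega V_{\crits}|u|^{\crits}\,dv\right)^{2/\crits}},$$
where $dv$ is the hyperbolic volume. Ground states were studied in \cite{cgmsf}. Our subject is the following theorem on higher critical levels.

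\begin{theorem}\label{th:main}
Let $\Omega\Subset\Bn$, $n\geq3$, be a smooth domain containing $0$, and let $0<s<2$. If $\gamma<\frac{(n-2)^2}{4}-4$ and $\lambda>0$, then \eqref{hyp} has a sequence of nonzero solutions $u_k\in H^1_0(\Omega)$ with $\mathcal J(u_k)\to+\infty$.
\end{theorem}

The main result of Ghoussoub--Mazumdar--Robert \cite[Theorem 1.4]{gmr} is the case where, in addition, $n\geq5$, $\gamma\geq0$, the operator $-\Delta_{\Bn}-\gamma V_2-\lambda$ is coercive, and
\begin{equation}\label{old}
\lambda\geq\frac{n-2}{n-4}\left(\frac{n(n-4)}{4}-\gamma\right).
\end{equation}
The right-hand side is positive, since $\frac{n(n-4)}4=\frac{(n-2)^2}{4}-1>\gamma$. Hence Theorem \ref{th:main} contains their result.

In \cite{gmr}, condition \eqref{old} comes from a conformal reduction to $\R^n$ and an expansion of the resulting coefficients. We take $\ln G$ as a coordinate instead. This makes both singular weights constant, and no expansion is needed. Let $S$ be the unit sphere of $\R^n$, and let $Z:=\R\times S$ carry the product metric.

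\begin{lemma}\label{lem:cyl}
Identify $\Bn\setminus\{0\}$ with $Z$ through $t=\frac{1}{n-2}\ln G(|x|)$, $\xi=x/|x|$. There are smooth positive functions $A(t)$, $\phi(t)$ and a constant $C_n>0$ such that, for all $u=G^{1/2}w\in C_c^\infty(\Bn\setminus\{0\})$ and $q\geq2$,
\begin{gather*}
\int_{\Bn}|\nabla_{\Bn}u|^2dv=C_n\int_Z\Big(w_t^2+A|\nabla_Sw|^2+\frac{(n-2)^2}{4}w^2\Big),\\
\int_{\Bn}V_q|u|^q\,dv=C_n\int_Z|w|^q,\qquad \int_{\Bn}u^2\,dv=C_n\int_Z\phi^2w^2.
\end{gather*}
Moreover $A'\geq0$. As $t\to+\infty$, we have $A\to1$, $A'\to0$, $\phi'/\phi\to-1$, and $e^t\phi$ has a finite positive limit.
\end{lemma}

The Euclidean model for \eqref{hyp} is
\begin{equation}\label{euc}
\left\{\begin{array}{rll}
-\Delta u-\dfrac{\gamma}{|x|^2}u-h(x)u&=b(x)\dfrac{|u|^{\crits-2}u}{|x|^s}&\hbox{in }\Omega\subset\R^n,\\
u&=0&\hbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
For $\gamma=s=0$, $h\equiv\lambda>0$ and $b\equiv1$, this is the problem of Brezis--Nirenberg \cite{bn}, for which Devillanova--Solimini \cite{ds} found infinitely many solutions when $n\geq7$. They lower the exponent, decompose the approximate solutions into bubbles, and exclude the bubbles by a local Pohozaev identity. This scheme was extended to Hardy potentials by Cao--Yan \cite{cy} and to Hardy--Sobolev terms by Yan--Yang \cite{yy}. For the role of the value $\gamma=\frac{(n-2)^2}{4}-4$, see Esposito--Ghoussoub--Pistoia--Vaira \cite{egpv}.

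The work closest to ours is \cite{gmr}. It also lowers the exponent. It then constructs all the blow-up scales and their limit profiles, proves sharp pointwise bounds with the Green's function of the Hardy--Schr\"odinger operator, and finds the asymptotics of each term in the Pohozaev identity. Our proof needs none of these steps. It also gives the two Euclidean theorems that underlie the main result of \cite{gmr}, and we state them next. We do not address the results of \cite{gmr} that are specific to positive solutions.

\subsection{Multiplicity of solutions in Euclidean domains}
Let $\Omega\subset\R^n$, $n\geq3$, be a smooth bounded domain containing $0$. We assume that
\begin{equation}\label{hyp:par}
0<s<2,\qquad 0\leq\theta<2,\qquad\gamma<\frac{(n-2)^2}{4}-(2-\theta)^2,
\end{equation}
and that $h\in C^1(\overline\Omega\setminus\{0\})$ and $b\in C^1(\overline\Omega)$ satisfy
\begin{gather}
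\lim_{x\to0}|x|^\theta h(x)=K_h>0,\qquad\lim_{x\to0}|x|^\theta(x,\nabla h(x))=-\theta K_h,\label{hyp:h}\\
b\geq0,\qquad b\not\equiv0,\qquad\liminf_{x\to0}|x|^{\theta-2}(x,\nabla b(x))\geq0.\label{hyp:b}
\end{gather}

\begin{theorem}\label{th:euc}
Assume \eqref{hyp:par}--\eqref{hyp:b}, and suppose that $-\Delta-\gamma|x|^{-2}-h$ is coercive or that $\min b>0$. Then \eqref{euc} has a sequence of solutions that is unbounded in $H^1_0(\Omega)$. Each of them lies in $C^2(\overline\Omega\setminus\{0\})$, and
$$\lim_{x\to0}|x|^{\frac{n-2}{2}-\sqrt{\frac{(n-2)^2}{4}-\gamma}}\,u(x)\quad\hbox{exists in }\R.$$
\end{theorem}

This contains \cite[Theorem 1.5]{gmr}. There $b\geq0$ is $C^2$, with $b(0)>0$, $\nabla b(0)=0$, and $\nabla^2b(0)\geq0$ if $\theta=0$. Such a function satisfies \eqref{hyp:b}, because $(x,\nabla b)=\nabla^2b(0)(x,x)+o(|x|^2)$.

\subsection{Compactness of approximate solutions}
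We do not need subcritical approximations, but our estimate applies to them. The next statement contains \cite[Theorem 1.6]{gmr}.

\begin{theorem}\label{th:cpct}
Assume \eqref{hyp:par}--\eqref{hyp:b}. Let $\eps_j\in[0,\crits-2)$ tend to $0$, and let $h_j\in C^1(\overline\Omega\setminus\{0\})$ satisfy
$$\sup_\Omega\left(|x|^\theta|h_j-h|+|x|^{\theta+1}|\nabla(h_j-h)|\right)\to0.$$
Let $u_j$ solve \eqref{euc} with $h_j$ and $\crits-\eps_j$ in place of $h$ and $\crits$. If $(u_j)$ is bounded in $H^1_0(\Omega)$, then it is pre-compact in $H^1_0(\Omega)$.
\end{theorem}

\subsection{The method and its sources}
On $Z$ the equation is subcritical, so compactness can be lost only as $t\to+\infty$. We cut the cylinder at $t=L$ and impose a Dirichlet condition there. For a solution $w$, let $Y(t):=\int_Sw(t,\cdot)^2$. The Pohozaev identity shows that, wherever $Y$ is small,
$$Y''(t)\geq4a^2Y(t)+c\int_t^\infty e^{-\sigma\tau}Y(\tau)\,d\tau .$$
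Here $\sigma=2$ for \eqref{hyp} and $\sigma=2-\theta$ for \eqref{euc}, and the condition on $\gamma$ lets us take $a>\sigma$. The maximum principle in one variable then bounds the position of each bump of $Y$ in terms of the position of the preceding one. The energy bounds the number of bumps. So $Y$ decays uniformly in $L$, and we can let $L\to\infty$. That the min-max levels diverge is proved separately, with an explicit odd map.

Several ingredients are borrowed. The use of a Pohozaev identity on approximate solutions is from \cite{ds,gmr}; the midpoint in the proof of Lemma \ref{lem:ode} plays the role of their intermediate radius. Exhaustion by Dirichlet problems was used for scalar field equations in $\R^n$ by Cerami--Devillanova--Solimini \cite{cds}. Emden--Fowler variables and the energy on cross-sections are classical \cite{cgs,cw}. The variable $G$ is used for radial functions in \cite{st,cgmsf}, and the pair $G^{1/2}$, $\ln G$ appears in the theory of optimal Hardy weights \cite{dfp}. Differential inequalities along necks are familiar from harmonic maps \cite{parker}. Lemma \ref{lem:genus} combines an estimate of Lions \cite{lions} with the well-known general position of the moment curve.

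Apart from the Sobolev and Rellich theorems, we quote only the standard facts stated in Appendix A.

\section{Setting the problem on the cylinder}\label{sec:setting}

Fix $t_0\geq1$ and an open set $D$ with $[t_0,\infty)\times S\subset D\subset(-t_0,\infty)\times S$. For $L\in[t_0+3,\infty]$, let
$$X_L:=H^1_0(D\cap\{t<L\}).$$
Functions in $X_L$ are extended by zero to $Z$. We write $\|\cdot\|$ and $\|\cdot\|_q$ for the norms of $H^1(Z)$ and $L^q(Z)$. We consider weak solutions of
\begin{equation}
-w_{tt}-A(t)\Delta_Sw+\nu^2w-Ww=B|w|^{p-2}w,\qquad w\in X_L.\tag{$E_L$}
\end{equation}
The coefficients $A(t)$, $W(t,\xi)$ and $B(t,\xi)$ are $C^1$ on $D$. We assume that, for a constant $M\geq1$ and a function $\omega(t)\geq0$ tending to $0$ at $+\infty$,
\begin{enumerate}
\item[\bf(H1)] $0<\sigma<\nu$ and $2+M^{-1}\leq p\leq\crit-M^{-1}$;
\item[\bf(H2)] $M^{-1}\leq A\leq M$, \ $|W|\leq Me^{-\sigma t}$ \ and \ $0\leq B\leq M$ \ on $D$;
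\item[\bf(H3)] $0\leq A'\leq M$, \ $W_t\leq-M^{-1}e^{-\sigma t}$ \ and \ $B_t\leq\omega(t)e^{-\sigma t}$ \ for $t\geq t_0$.
\end{enumerate}
We call $n,t_0,\sigma,\nu,M,\omega$ the \emph{data}. Note that $L$ is not among them. We put
$$Q_0(w):=\int_D\left(w_t^2+A|\nabla_Sw|^2+\nu^2w^2\right),\qquad Q(w):=Q_0(w)-\int_DWw^2,$$
and use the same letters for the associated bilinear forms. On $X_\infty$, the form $Q_0$ is equivalent to $\|\cdot\|^2$.

\section{The Pohozaev identity as a differential inequality}\label{sec:poho}

In this section we assume (H1)--(H3) and fix $a\in(\sigma,\nu)$ and $\Lambda>0$. We let $w$ be a solution of $(E_L)$ with $\|w\|\leq\Lambda$, and set
$$Y(t):=\int_Sw(t,\xi)^2\,d\xi.$$
All constants depend only on the data, $a$ and $\Lambda$.

\begin{proposition}\label{prop:ineq}
There are constants $T\geq t_0+1$ and $\delta,\Gamma>0$ such that $Y$ is $\Gamma$-Lipschitz on $[T,\infty)$, is $C^2$ on $(T,L)$, and satisfies
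\begin{equation}\label{key}
Y''(t)\geq4a^2Y(t)+\frac1M\int_t^\infty e^{-\sigma\tau}Y(\tau)\,d\tau\qquad\hbox{if }T<t<L\hbox{ and }Y(t)<\delta.
\end{equation}
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:ineq}:} There are three steps.

\medskip\noindent{\bf Step \ref{sec:poho}.1:} We claim that $w$ is $C^2$ on $\{t_0+1\leq t\leq L\}$ and that, on this set,
\begin{equation}\label{C1}
|w|+|\nabla w|\leq C_1.
\end{equation}
This is the usual subcritical bootstrap. With $\bar p:=\crit-M^{-1}$, we have
$$|w_{tt}+A\Delta_Sw|\leq C(1+|w|^{\bar p-1}).$$
We work on the slabs $\{|t-\tau|<1,\ t<L\}$, where $t_0+1\leq\tau\leq L$, starting from $\|w\|_{\crit}\leq C\Lambda$. By (R) of Appendix A, a bound in $L^q$ with $q\geq\crit$ gives a bound in $W^{2,q/(\bar p-1)}$ on a slightly shorter slab. Sobolev's embedding then either gives a bound for every finite exponent, or lowers $1/q$ by
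$$\frac2n-\frac{\bar p-2}{q}\geq\frac{1}{\crit M}.$$
After a fixed number of steps we reach a bound in $W^{2,q}$ with $q>n$, and \eqref{C1} follows. The nonlinear term is now locally Lipschitz, so $w$ is $C^2$. This proves the claim.

Since $w$ vanishes for $t\geq L$, it follows that $Y$ is uniformly Lipschitz on $[t_0+1,\infty)$. Moreover, if $m=\max_S|w(t,\cdot)|$, then $|w(t,\cdot)|\geq m/2$ on a ball of $S$ of radius $m/(2C_1)\leq1/2$. Hence
\begin{equation}\label{sup}
\max_S|w(t,\cdot)|^{n+1}\leq CY(t)\qquad\hbox{for }t\geq t_0+1.
\end{equation}

\medskip\noindent{\bf Step \ref{sec:poho}.2:} Define
$$P(t):=\int_S\Big(w_t^2-A|\nabla_Sw|^2-\nu^2w^2+Ww^2+\frac2pB|w|^p\Big)d\xi.$$
We claim that there is a constant $T\geq t_0+1$ such that
\begin{equation}\label{poho}
P(t)\geq\frac1{2M}\int_t^\infty e^{-\sigma\tau}Y(\tau)\,d\tau\qquad\hbox{for }T\leq t<L.
\end{equation}
Differentiate $P$ and integrate by parts on $S$. The terms containing $w_t$ cancel because of $(E_L)$. By (H3) and \eqref{C1}, what remains is
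$$P'=\int_S\Big(-A'|\nabla_Sw|^2+W_tw^2+\frac2pB_t|w|^p\Big)d\xi\leq-\Big(\frac1M-C\omega(t)\Big)e^{-\sigma t}Y.$$
Choose $T$ so that $C\omega\leq\frac1{2M}$ on $[T,\infty)$. If $L<\infty$, the Dirichlet condition gives $P(L)=\int_Sw_t^2\geq0$. If $L=\infty$, then $P$ is monotone and integrable on $[T,\infty)$, so it tends to $0$. In both cases, integrating from $t$ to $L$ proves \eqref{poho}.

\medskip\noindent{\bf Step \ref{sec:poho}.3:} Using $(E_L)$ again, we find for $T<t<L$ that
\begin{align*}
\frac12Y''&=\int_S\left(w_t^2+A|\nabla_Sw|^2+\nu^2w^2-Ww^2-B|w|^p\right)d\xi\\
&\geq P+2\int_S\left(\nu^2-W-B|w|^{p-2}\right)w^2\,d\xi.
\end{align*}
Increase $T$ so that $W\leq\frac12(\nu^2-a^2)$ for $t\geq T$. By \eqref{sup}, there is $\delta>0$ such that $B|w|^{p-2}\leq\frac12(\nu^2-a^2)$ on $\{t\}\times S$ whenever $Y(t)<\delta$. At such points $Y''\geq2P+4a^2Y$, and \eqref{key} follows from \eqref{poho}.\qed

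\section{Uniform decay and proof of Compactness}\label{sec:cpct}

We keep the notation of Section \ref{sec:poho}. The next lemma takes the place of the blow-up analysis. It uses only Proposition \ref{prop:ineq}, the bound $\int Y\leq\Lambda^2$, and the fact that $Y=0$ for $t\geq L$.

\begin{lemma}\label{lem:ode}
There is $T_*$, depending only on the data, $a$ and $\Lambda$, such that
$$Y(t)\leq\delta e^{-2a(t-T_*)}\qquad\hbox{for all }t\geq T_*.$$
\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:ode}:} Since $Y$ is $\Gamma$-Lipschitz, there is a constant $\eta>0$ such that
\begin{equation}\label{bump}
\int_\beta^{\beta+1}Y\geq\eta\qquad\hbox{whenever }\beta\geq T\hbox{ and }Y(\beta)\geq\delta.
\end{equation}

\noindent{\bf Step \ref{sec:cpct}.1:} We claim that there is a constant $\kappa\geq1$ with the following property: if $\alpha\geq T$ and $\beta$ is the first point of $[\alpha,\infty)$ at which $Y\geq\delta$, then $\beta\leq\kappa\alpha$.

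We may assume that $\alpha<\beta$. Then $Y\leq\delta$ on $[\alpha,\beta]$, and $\beta<L$. Put $c:=\eta e^{-\sigma}/(4a^2M)$. By \eqref{key} and \eqref{bump}, the function $\tilde Y:=Y+ce^{-\sigma\beta}$ satisfies $\tilde Y''\geq4a^2\tilde Y$ on $(\alpha,\beta)$. The maximum principle gives
$$ce^{-\sigma\beta}\leq\tilde Y(t)\leq(\delta+c)\left(e^{-2a(t-\alpha)}+e^{-2a(\beta-t)}\right)\qquad\hbox{for }\alpha\leq t\leq\beta.$$
At $t=\frac{\alpha+\beta}{2}$, this reads
$$(a-\sigma)\beta\leq a\alpha+\ln\frac{2(\delta+c)}{c}.$$
As $a>\sigma$ and $\alpha\geq1$, the claim follows.

\medskip\noindent{\bf Step \ref{sec:cpct}.2:} Let $\alpha_0:=T$. As long as $Y\geq\delta$ somewhere on $[\alpha_j,\infty)$, let $\beta_j$ be the first such point, and put $\alpha_{j+1}:=\beta_j+1\leq(\kappa+1)\alpha_j$. The intervals $(\beta_j,\beta_j+1)$ are disjoint, so by \eqref{bump} there are at most $\Lambda^2/\eta$ of them. Therefore
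$$Y<\delta\ \hbox{ on }[T_*,\infty),\qquad\hbox{where }T_*:=(\kappa+1)^{\Lambda^2/\eta}\,T.$$
The function $Y-\delta e^{-2a(t-T_*)}$ is negative at $T_*$. It tends to $0$ at infinity, since $Y$ is Lipschitz and integrable. At a positive maximum in $(T_*,\infty)$ we would have $t<L$, and \eqref{key} would make its second derivative positive. Hence it is nonpositive on $[T_*,\infty)$.\qed

\begin{proposition}\label{prop:cpct}
Fix $D$ and $A$. Suppose that $(A,W_j,B_j,p_j)$ satisfy {\rm(H1)--(H3)} with data independent of $j$, and let $L_j\to\infty$, the value $L_j=\infty$ being allowed. If $w_j$ solves the corresponding problem $(E_{L_j})$ and $\sup_j\|w_j\|<\infty$, then a subsequence of $(w_j)$ converges in $X_\infty$.
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:cpct}:} Along a subsequence, $w_j\rightharpoonup w$ in $X_\infty$. By Rellich's theorem and Lemma \ref{lem:ode}, $w_j\to w$ in $L^2(Z)$. Since $C_c^\infty(D)$ is dense in $X_\infty$, there are $v_j\in X_{L_j}$ with $\|v_j-w\|\to0$. Then $z_j:=w_j-v_j\in X_{L_j}$ tends to $0$ weakly in $X_\infty$ and strongly in $L^2$. By interpolation and (H1), $\|z_j\|_{p_j}\to0$. Testing the equation with $z_j$ gives
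$$Q_0(z_j)=\int_D\left(W_jw_j+B_j|w_j|^{p_j-2}w_j\right)z_j-Q_0(v_j,z_j)\longrightarrow0.$$
Thus $w_j\to w$ in $X_\infty$.\qed

\section{Proof of Multiplicity}\label{sec:mult}

Recall that the genus $\gen\mathcal K$ of a symmetric set $\mathcal K$ is the least $m$ for which there is an odd continuous map $\mathcal K\to\R^m\setminus\{0\}$. We first show that sets of bounded energy have finite genus, although they are not compact.

\begin{lemma}\label{lem:genus}
For $2<p<\crit$ and $R>0$, the set
$$\mathcal X_R:=\{w\in H^1(Z):\ \|w\|\leq R,\ \|w\|_p\geq1/R\}$$
has finite genus.
\end{lemma}

\noindent{\it Proof of Lemma \ref{lem:genus}:} Let $Z_j:=(j,j+1)\times S$ for $j\in\mathbb Z$. For $w\in\mathcal X_R$, Sobolev's inequality on each $Z_j$ gives
$$R^{-p}\leq\sum_j\|w\|_{L^p(Z_j)}^p\leq CR^2\sup_j\|w\|_{L^p(Z_j)}^{p-2}.$$
So there is $c>0$, independent of $w$, such that some integer translate of $w$, restricted to $Z_0$, belongs to
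$$\mathcal Y:=\{v\in H^1(Z_0):\ \|v\|_{H^1(Z_0)}\leq R,\ \|v\|_{L^p(Z_0)}\geq c\}.$$
This set is compact in $L^p(Z_0)$. Let $(e_i)$ be an orthonormal basis of $L^2(Z_0)$. The function $v\mapsto\sup_i|\langle v,e_i\rangle|$ is continuous on $L^p(Z_0)$ and positive on $\mathcal Y$, so it exceeds some $\rho>0$ on $\mathcal Y$.

List the integer translates of all the $e_i$ as an orthonormal sequence $(\varphi_l)_{l\geq1}$ in $L^2(Z)$. Every $w\in\mathcal X_R$ has at least one coefficient $\langle w,\varphi_l\rangle$ of modulus greater than $\rho$. By Bessel's inequality, it has at most $m:=\lceil R^2/\rho^2\rceil$ of them. Put $\vartheta(x):=\operatorname{sgn}(x)\max\{|x|-\rho,0\}$ and
$$\Phi(w):=\sum_{l\geq1}\vartheta(\langle w,\varphi_l\rangle)\,\big(l^{-1},l^{-2},\dots,l^{-m}\big)\in\R^m.$$
The map $\Phi$ is odd, and it is Lipschitz on $L^2(Z)$ by the Cauchy--Schwarz inequality. For $w\in\mathcal X_R$, the sum has between $1$ and $m$ nonzero terms. They are linearly independent by Vandermonde's determinant, so $\Phi(w)\neq0$.\qed

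\begin{proposition}\label{prop:mult}
Assume {\rm(H1)--(H3)} and $B\not\equiv0$. Suppose that $Q$ is coercive on $X_\infty$ or that $\inf_DB>0$. Then $(E_\infty)$ has solutions $w_k$ with
$$Q(w_k)=\int_DB|w_k|^p\longrightarrow+\infty.$$
\end{proposition}

\noindent{\it Proof of Proposition \ref{prop:mult}:} Let $\Sigma_L:=\{w\in X_L:\int_DB|w|^p=1\}$. There are $c,C>0$ such that
\begin{equation}\label{coer}
Q(w)\geq c\|w\|^2-C\qquad\hbox{on }\Sigma_\infty.
\end{equation}
This is clear if $Q$ is coercive. If $\inf B>0$, it follows from H\"older's inequality, since $W\in L^{p/(p-2)}(D)$. For $L\leq\infty$, define
$$c_k(L):=\inf\Big\{\max_{\mathcal K}Q:\ \mathcal K\subset\Sigma_L\hbox{ compact and symmetric},\ \gen\mathcal K\geq k\Big\}.$$

\noindent{\bf Step \ref{sec:mult}.1: The levels.} Take a ball in $D$ on which $B>0$, and a finite $L_0\geq t_0+3$ such that it lies in $\{t<L_0\}$. A $k$-dimensional space of test functions on this ball meets $\Sigma_{L_0}$ in the unit sphere of a norm, which has genus $k$. Hence
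\begin{equation}\label{levels}
c_k(\infty)\leq c_k(L)\leq c_k(L_0)<\infty\qquad\hbox{for }L\geq L_0.
\end{equation}
By \eqref{coer} and $B\leq M$, each sublevel set of $Q$ on $\Sigma_\infty$ lies in some $\mathcal X_R$. Lemma \ref{lem:genus} therefore shows that $c_k(\infty)\to+\infty$ as $k\to\infty$.

\medskip\noindent{\bf Step \ref{sec:mult}.2: The truncated problem.} Let $L_0\leq L<\infty$. The set $\Sigma_L$ is a closed symmetric $C^2$ hypersurface of $X_L$. We check that $Q|_{\Sigma_L}$ satisfies the Palais--Smale condition. A Palais--Smale sequence $(v_j)$ is bounded by \eqref{coer}, and there are $\mu_j\in\R$ such that
$$Q(v_j,z)-\mu_j\int_DB|v_j|^{p-2}v_jz=o(1)\|z\|\qquad\hbox{uniformly in }z\in X_L.$$
Taking $z=v_j$ shows that $(\mu_j)$ is bounded. Since $L<\infty$, a subsequence converges to some $v$ weakly in $X_L$ and strongly in $L^2$ and $L^p$. Taking $z=v_j-v$ gives $Q_0(v_j-v)\to0$, as required.

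By (LS) of Appendix A, $Q|_{\Sigma_L}$ has a critical point $v_{k,L}$ at the level $c_k(L)$. Testing with $v_{k,L}$ shows that its multiplier $\mu$ equals $c_k(L)$.

\medskip\noindent{\bf Step \ref{sec:mult}.3: Passing to the limit.} Fix $k$ so large that $c_k(\infty)>0$. Then $w_{k,L}:=c_k(L)^{1/(p-2)}v_{k,L}$ solves $(E_L)$, and
$$Q(w_{k,L})=\int_DB|w_{k,L}|^p=c_k(L)^{\frac p{p-2}}\geq c_k(\infty)^{\frac p{p-2}}.$$
By \eqref{coer} and \eqref{levels}, $\|w_{k,L}\|$ is bounded independently of $L$. By Proposition \ref{prop:cpct}, $w_{k,L}$ converges in $X_\infty$ along a sequence $L\to\infty$. The limit $w_k$ solves $(E_\infty)$, because each function of $C_c^\infty(D)$ belongs to $X_L$ for large $L$. Finally, $Q(w_k)=\int_DB|w_k|^p\geq c_k(\infty)^{p/(p-2)}$, which tends to $+\infty$ with $k$.\qed

\section{Proof of Theorems \ref{th:main}, \ref{th:euc} and \ref{th:cpct}}

It remains to put the two equations in the form $(E_\infty)$.

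\medskip\noindent{\bf Proof of Lemma \ref{lem:cyl}:} Let $y:=\frac{2r}{1-r^2}$, so that $g_{\Bn}=\frac{dy^2}{1+y^2}+y^2g_S$ and $f\,dr=2^{n-2}y^{1-n}(1+y^2)^{-1/2}dy$. With $C_n:=\frac{2^{n-2}}{n-2}$, we get
\begin{equation}\label{Gy}
G=C_ny^{2-n}\psi,\qquad\hbox{where }\psi:=(n-2)\int_1^\infty\frac{z^{1-n}\,dz}{(1+y^2z^2)^{1/2}}.
\end{equation}
Set $\phi:=y\psi$ and $A:=\psi^2$. Since $|\nabla_{\Bn}G|=\frac12(1-r^2)f=2^{n-2}y^{1-n}$, we have $|\nabla_{\Bn}t|=1/\phi$. It follows from \eqref{weights} and \eqref{Gy} that
$$g_{\Bn}=\phi^2dt^2+y^2g_S,\qquad V_q=\phi^{-2}G^{1-\frac q2},\qquad G\,dv=C_n\phi^2\,dt\,d\xi.$$
This gives the last two identities of the lemma. As $G^{1/2}=e^{(n-2)t/2}$, we also have
$$|\nabla_{\Bn}u|^2dv=C_n\Big(\big(w_t+\tfrac{n-2}{2}w\big)^2+A|\nabla_Sw|^2\Big)dt\,d\xi.$$
The first identity follows, because $\int_Zww_t=0$.

Next, differentiation under the integral sign gives
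$$\chi:=\frac{d\phi}{dy}=(n-2)\int_1^\infty\frac{z^{1-n}\,dz}{(1+y^2z^2)^{3/2}}\leq\psi.$$
Since $\frac{dy}{dt}=-\phi\sqrt{1+y^2}$ and $y\frac{d\psi}{dy}=\chi-\psi$, the derivatives in $t$ are
$$A'=2\psi^2(\psi-\chi)\sqrt{1+y^2}\geq0,\qquad\frac{\phi'}{\phi}=-\chi\sqrt{1+y^2}.$$
As $t\to+\infty$, we have $y\to0$, so $\psi,\chi\to1$, and $e^ty\to C_n^{1/(n-2)}$ by \eqref{Gy}. The stated limits follow.\qed

\medskip\noindent{\bf Proof of Theorem \ref{th:main}:} Let $D$ be the image of $\Omega\setminus\{0\}$ in $Z$. As $0\in\Omega\Subset\Bn$, it has the form required in Section \ref{sec:setting} for every large $t_0$. Take $A$ from Lemma \ref{lem:cyl} and
$$\nu:=\sqrt{\tfrac{(n-2)^2}{4}-\gamma},\qquad\sigma:=2,\qquad p:=\crits,\qquad W:=\lambda\phi^2,\qquad B:=1.$$
For large $M$, (H1) holds because $0<s<2$ and $\gamma<\frac{(n-2)^2}{4}-4$. Since $\lambda>0$ and $W_t=2W\phi'/\phi$, Lemma \ref{lem:cyl} gives (H2) and (H3) once $t_0$ and then $M$ are chosen large.

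The space $C_c^\infty(\Omega\setminus\{0\})$ is dense in $H^1_0(\Omega)$. So, by Lemma \ref{lem:cyl}, the map $w\mapsto u=G^{1/2}w$ is an isomorphism from $X_\infty$ onto $H^1_0(\Omega)$, and it carries the weak form of $(E_\infty)$ to that of \eqref{hyp}. The functions $w_k$ of Proposition \ref{prop:mult} thus give solutions $u_k$ of \eqref{hyp}, with $\mathcal J(u_k)=(C_nQ(w_k))^{1-2/p}\to+\infty$.\qed

\medskip\noindent{\bf Proof of Theorems \ref{th:euc} and \ref{th:cpct}:} Now put $t=-\ln|x|$, $\xi=x/|x|$ and $w=|x|^{\frac{n-2}{2}}u$, and let $D$ be the image of $\Omega\setminus\{0\}$. We have
$$\int_\Omega|\nabla u|^2dx=\int_D\Big(w_t^2+|\nabla_Sw|^2+\frac{(n-2)^2}{4}w^2\Big),\qquad\int_\Omega\frac{u^2}{|x|^2}dx=\int_Dw^2.$$
So $u\mapsto w$ is an isomorphism from $H^1_0(\Omega)$ onto $X_\infty$. It turns the equation for $u_j$ into $(E_\infty)$, with $\nu$ as above and
$$A=1,\quad p_j=\crits-\eps_j,\quad W_j=|x|^2h_j,\quad B_j=|x|^{d_j}b,\quad\hbox{where }d_j:=\tfrac{n-2}{2}\eps_j\geq0.$$
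Let $\sigma:=2-\theta$, so that $0<\sigma<\nu$ by \eqref{hyp:par}. Since $\partial_t=-(x,\nabla)$, we have
$$\partial_tW_j=-|x|^2\big(2h_j+(x,\nabla h_j)\big)=-\big(\sigma K_h+o(1)\big)e^{-\sigma t},$$
where $o(1)\to0$ as $\min\{t,j\}\to\infty$. For $t\geq t_0$, we also have
$$\partial_tB_j=-|x|^{d_j}\big((x,\nabla b)+d_jb\big)\leq\max\{-(x,\nabla b),0\},$$
and the right-hand side is $o(e^{-\sigma t})$ by \eqref{hyp:b}. Hence (H1)--(H3) hold for all large $j$, with data independent of $j$. Theorem \ref{th:cpct} now follows from Proposition \ref{prop:cpct} with $L_j=\infty$.

Taking $h_j=h$ and $\eps_j=0$, we obtain the solutions of Theorem \ref{th:euc} from Proposition \ref{prop:mult}. Their regularity is checked in Appendix B.\qed

\section{Appendices}

\subsection*{Appendix A: Standard results}
The first result is the local $L^q$ and Schauder theory; see \cite[Chapters 6, 8 and 9]{gt}.

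\smallskip\noindent{\bf(R)} {\it Let $\mathcal L$ be a uniformly elliptic second order operator with Lipschitz coefficients on a ball or half-ball $U$, and let $U'$ be a smaller concentric one. Let $v\in H^1(U)$ solve $\mathcal Lv=g$ weakly, with $v=0$ on the flat part of $\partial U$. If $v,g\in L^q(U)$ with $1<q<\infty$, then
$$\|v\|_{W^{2,q}(U')}\leq C\left(\|v\|_{L^q(U)}+\|g\|_{L^q(U)}\right).$$
The constant depends only on $n$, $q$, the radii, the ellipticity constant and the Lipschitz norms of the coefficients. If $g$ is H\"older continuous, then $v\in C^2(\overline{U'})$.}

\smallskip We apply it to $\partial_t^2+A\Delta_S$ in translates of finitely many charts of $Z$. The constants are uniform, since $M^{-1}\leq A\leq M$ and $|A'|\leq M$ for $t\geq t_0$.

The second result is the Ljusternik--Schnirelmann principle \cite{szulkin}, together with the Borsuk--Ulam theorem.

\smallskip\noindent{\bf(LS)} {\it The unit sphere of a $k$-dimensional normed space has genus $k$. Let $\Sigma$ be a closed symmetric $C^1$ submanifold of a Banach space, with $0\notin\Sigma$. Let $Q\in C^1(\Sigma)$ be even, bounded below, and satisfy the Palais--Smale condition. Then the infimum of $\max_{\mathcal K}Q$ over the compact symmetric sets $\mathcal K\subset\Sigma$ of genus at least $k$ is a critical value of $Q$, provided that such sets exist.}

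\subsection*{Appendix B: Regularity}
We prove the last assertion of Theorem \ref{th:euc}. It is not used elsewhere in this paper, and it is also a case of the regularity theorem of Ghoussoub--Robert \cite{gr}.

The bootstrap of Step \ref{sec:poho}.1, applied also near $\partial\Omega$, gives $u\in C^2(\overline\Omega\setminus\{0\})$. We must show that $e^{\nu t}w$ converges uniformly on $S$ to a constant as $t\to\infty$. For large $t$ we have
$$-w_{tt}-\Delta_Sw+\nu^2w=F:=Ww+B|w|^{p-2}w,$$
and $|F|\leq C|w|$ by \eqref{C1}. Iterating (R) and using Lemma \ref{lem:ode}, we get $w=O(e^{-at})$ for every $a<\nu$. Taking $a$ close to $\nu$ gives $F=O(e^{-\ell t})$ for some $\ell$ with $\nu<\ell<\sqrt{\nu^2+n-1}$.

The mean $\bar w(t)$ of $w$ over $S$ is bounded and satisfies $-\bar w''+\nu^2\bar w=O(e^{-\ell t})$. By variation of constants, $\bar w=Ke^{-\nu t}+O(e^{-\ell t})$ for some $K\in\R$.

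Let $N(t):=\|w(t,\cdot)-\bar w(t)\|_{L^2(S)}$. Where $N>0$, the Cauchy--Schwarz inequality gives $NN''\geq\int_S(w-\bar w)(w-\bar w)_{tt}$. The first nonzero eigenvalue of $-\Delta_S$ is $n-1$, so at these points
$$N''\geq(\nu^2+n-1)N-Ce^{-\ell t}.$$
As $N\to0$, the maximum principle gives $N=O(e^{-\ell t})$. Iterating (R) once more yields $w-\bar w=O(e^{-\ell t})$ uniformly on $S$. Hence $e^{\nu t}w\to K$.\qed

\begin{thebibliography}{99}

\bibitem{bn} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. \textbf{36} (1983), 437--477.

\bibitem{cgs} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989), 271--297.

\bibitem{cy} D. Cao and S. Yan, \emph{Infinitely many solutions for an elliptic problem involving critical Sobolev growth and Hardy potential}, Calc. Var. Partial Differential Equations \textbf{38} (2010), 471--501.

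\bibitem{cw} F. Catrina and Z.-Q. Wang, \emph{On the Caffarelli--Kohn--Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions}, Comm. Pure Appl. Math. \textbf{54} (2001), 229--258.

\bibitem{cds} G. Cerami, G. Devillanova and S. Solimini, \emph{Infinitely many bound states for some nonlinear scalar field equations}, Calc. Var. Partial Differential Equations \textbf{23} (2005), 139--168.

\bibitem{cgmsf} H. Chan, N. Ghoussoub, S. Mazumdar, S. Shakerian and L. F. de Oliveira Faria, \emph{Mass and extremals associated with the Hardy--Schr\"odinger operator on hyperbolic space}, Adv. Nonlinear Stud. \textbf{18} (2018); arXiv:1710.01271.

\bibitem{ds} G. Devillanova and S. Solimini, \emph{Concentration estimates and multiple solutions to elliptic problems at critical growth}, Adv. Differential Equations \textbf{7} (2002), 1257--1280.

\bibitem{dfp} B. Devyver, M. Fraas and Y. Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. \textbf{266} (2014), 4422--4489.

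\bibitem{egpv} P. Esposito, N. Ghoussoub, A. Pistoia and G. Vaira, \emph{Sign-changing solutions for critical equations with Hardy potential}, Anal. PDE \textbf{14} (2021), 533--566.

\bibitem{gmr} N. Ghoussoub, S. Mazumdar and F. Robert, \emph{The Hardy--Schr\"odinger operator on the Poincar\'e ball: compactness and multiplicity}, arXiv:1804.05991. Theorem numbers refer to the version dated March 31, 2021.

\bibitem{gr} N. Ghoussoub and F. Robert, \emph{The Hardy--Schr\"odinger operator with interior singularity: the remaining cases}, Calc. Var. Partial Differential Equations \textbf{56} (2017); arXiv:1612.08355.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

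\bibitem{parker} T. H. Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. \textbf{44} (1996), 595--633.

\bibitem{st} K. Sandeep and C. Tintarev, \emph{A subset of Caffarelli--Kohn--Nirenberg inequalities in the hyperbolic space $\mathbb H^N$}, Ann. Mat. Pura Appl. \textbf{196} (2017), 2005--2021.

\bibitem{szulkin} A. Szulkin, \emph{Ljusternik--Schnirelmann theory on $C^1$-manifolds}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 119--139.

\bibitem{yy} S. Yan and J. Yang, \emph{Infinitely many solutions for an elliptic problem involving critical Sobolev and Hardy--Sobolev exponents}, Calc. Var. Partial Differential Equations \textbf{48} (2013), 587--610.

\end{thebibliography}

\end{document}
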